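# Exact regularity of Monge–Ampère exhaustions at the centre, and Stoll's theorem in class C²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be the index of the first non-zero Bland–Duchamp invariant of a manifold of circular type. Patrizio and Spiro proved that the Monge–Ampère exhaustion is $C^{[\nu/2]}$ at the centre when $\nu\ge6$, and that it is not $C^{2\nu+2}$. We prove that it is $C^{\nu+1,1}$ and not $C^{\nu+2}$, for every $\nu\ge0$. We also show that the standard hypothesis of smoothness on the blow-up is redundant, and that the circular representation exists as soon as the exhaustion is $C^2$ off its logarithmic pole. In particular, Stoll's characterization of $\mathbb C^n$ holds for $C^2$ exhaustions.

## 1. Introduction

Let $M$ be a connected complex manifold of dimension $n\ge2$. Let $o\in M$, $M^*=M\setminus\{o\}$ and $R\in\{1,\infty\}$. Coordinates $z$ at $o$ are always holomorphic and centred at $o$, and we use $dz$ to identify $T_oM$ with $\mathbb C^n$.

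A **Monge–Ampère exhaustion** is a continuous proper map $\tau:M\to[0,R)$ with $\tau^{-1}(0)=\{o\}$ such that:

- **(H1)** on $M^*$, $\tau$ is $C^2$ with positive definite Levi form, and $u=\log\tau$ satisfies $(\partial\bar\partial u)^n=0$;
- **(H2)** $u=\log|z|^2+O(1)$ near $o$.

The *manifolds of circular type* of [P, PS1, PS2] are those for which $R=1$ and $\tau$ is $C^\infty$ on the blow-up of $M$ at $o$. They include all smoothly bounded strongly convex domains, with $\tau=\tanh^2 d(o,\cdot)$ and $d$ the Kobayashi distance [L]. They have normal forms on the ball $\mathbb B^n$, described by the Bland–Duchamp invariants $\phi^{(0)},\phi^{(1)},\dots$ [BD, PS1].

### Previous results

The best results I know of are the following.

1. If $\phi^{(0)}=\dots=\phi^{(k-1)}=0$ and $k\ge6$, then $\tau\in C^{[k/2]}$, and the complex structure of the normal form is $C^{[k/2]-1}$. Conversely, if $\tau\in C^{2k}$, then these $k$ invariants vanish in some normal form [PS2, Theorems 4.1 and 5.5].
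2. For $m\ge3$ there are strongly linearly convex domains whose squared Kobayashi distance from a point is $C^m$ but not $C^{4m+2}$ [PS2, Corollary 6.2].
3. The circular representation of [P] exists when $\tau$ is $C^{3,\alpha}$ on the blow-up [PS3, §2.2].
4. Stoll characterized $(\mathbb C^n,|z|^2)$ for $\tau\in C^\infty$ [St]. Burns lowered this to $C^5$ [Bu]. Patrizio and Spiro lowered it to $C^4$, noting that $C^2$ suffices at the centre itself [PS2, §7].

### New results

The first theorem assumes nothing at the centre beyond (H2).

**Theorem A.** *Let $\tau$ be a Monge–Ampère exhaustion. There is a unique pair consisting of a function $\rho$ on $T_oM$ and a homeomorphism $\Psi:I=\{\rho<R\}\to M$ such that:*

1. *$\rho(\lambda v)=|\lambda|^2\rho(v)$ for $\lambda\in\mathbb C$, and off $0$ the function $\rho$ is positive and $C^2$ with positive definite Levi form;*
2. *$\Psi:I\setminus\{0\}\to M^*$ is a $C^1$ diffeomorphism, and $\zeta\mapsto\Psi(\zeta v)$ is holomorphic with derivative $v$ at $0$;*
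3. *$\tau\circ\Psi=\rho$ and $\Psi^*\partial\tau=\partial\rho$.*

*Moreover, $\tau$ is $C^{1,1}$ near $o$. If $\tau\in C^\infty(M^*)$, then $\Psi$ lifts to a $C^\infty$ diffeomorphism of the blow-ups, and $\tau$ is $C^\infty$ on the blow-up of $M$.*

Write a real-linear map as $T=T'+T''$, with $T'$ complex-linear and $T''$ antilinear. When $T'$ is invertible, put $\phi[T]=-(T')^{-1}T''$. The *deformation tensor* is $\phi(v)=\phi[d_v\Psi]$. In §4 we show that it is defined and has an expansion
$$(\bar\zeta/\zeta)\,\phi(\zeta v)=\sum_{k\ge1}\zeta^k\phi_k(v).\tag{1}$$
Set
$$\kappa=\inf\{k\ge1:\phi_k\not\equiv0\},\qquad 
\nu=\begin{cases}\kappa&\text{if $\rho$ is a Hermitian form,}\\0&\text{otherwise.}\end{cases}$$
We say that $\tau$ has a *Taylor expansion of order $m$* if it equals a polynomial in $z,\bar z$ up to $o(|z|^m)$. This does not depend on the coordinates.

**Theorem B.** *Let $\tau$ be a Monge–Ampère exhaustion and let $k\ge1$.*

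**(i)** *The following are equivalent:*

- *(a) $\nu\ge k$;*
- *(b) $\tau$ has a Taylor expansion of order $k+1$;*
- *(c) $\tau=|z|^2+O(|z|^{k+2})$ in some coordinates.*

*If $\tau\in C^\infty(M^*)$ and $R=1$, they are also equivalent to each of:*

- *(d) $\tau$ is $C^{k+1}$ near $o$;*
- *(e) $\tau$ is $C^{k+1,1}$ near $o$;*
- *(f) $\phi^{(0)}=\dots=\phi^{(k-1)}=0$ in some normal form.*

**(ii)** *For arbitrary $\rho$, we have $\kappa\ge k$ if and only if $\tau=\rho(z)+O(|z|^{k+2})$ in some coordinates. The same equivalence holds with the error $o(|z|^{k+1})$.*

**(iii)** *If $\tau\in C^\infty(M^*)$ and $\nu<\infty$, then near $o$*
$$\tau\in C^{\nu+1,1}\setminus C^{\nu+2}.$$
*If also $\nu\ge1$, the complex structure $J$ pulled back by $\Psi$ is $C^{\nu-1,1}$ but not $C^\nu$ near $0$.*

Thus both implications of the main theorem of [PS2] are replaced by a single equivalence.

**Theorem C.**

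1. *If $R=\infty$, then $\Psi:\mathbb C^n\to M$ is biholomorphic.*
2. *If $R=1$ and $\tau$ has Taylor expansions of all orders at $o$, then $(M,\tau)\cong(\mathbb B^n,|z|^2)$.*
3. *Let $\tau:M\to[0,\infty)$ be any proper $C^2$ function with positive definite Levi form such that $(\partial\bar\partial\log\tau)^n=0$ on $\{\tau>0\}$. Then $(M,\tau)\cong(\mathbb C^n,|z|^2)$.*

In part 3, $C^2$ is the least regularity in which the hypotheses have their classical meaning. The conclusion fails if $\tau$ is allowed to be only $C^{1,1}$ at one point, as the function $|z|^2+\varepsilon|z_1|^4/|z|^2$ shows.

**Theorem D.** *Let $D\subset\mathbb C^n$ be a bounded strongly convex domain with smooth boundary, not biholomorphic to the ball, and let $o\in D$. Then $\nu<\infty$, and $d(o,\cdot)^2\in C^{\nu+1,1}\setminus C^{\nu+2}$ near $o$. Every integer $\nu\ge0$ occurs for explicit domains with real-analytic boundary that are arbitrarily $C^\infty$-close to the ball.*

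### Method and credit

The main step in Theorem A is to prove that the leaves of the Monge–Ampère foliation close up into discs. At distance $e^{-t}$ from the pole, a leaf fails to close by $O(1/t)$ in a natural metric. Flowing back outwards magnifies lengths by only $O(\sqrt t)$, so the failure must be zero.

For $C^3$ solutions the foliation is due to Bedford and Kalka [BK]. Its existence for $C^2$ solutions in dimension two was recently proved in [F]. We need all dimensions and $C^1$ dependence of the leaves, so §2 gives a full proof. It uses the disc method of Lempert, Semmes and Donaldson [L, Se, Do], whose symplectic viewpoint also underlies §§3 and 7.

The use of a Schwarz lemma along the leaves goes back to Burns [Bu], and the Liouville argument in §6 is that of [PS2]. Lemma 5 is Błocki's estimate for Green functions [Bł], proved here by the method of Bedford and Taylor [BT].

**Notation.** Subscripts on $u,\tau,\rho$ denote complex partial derivatives, and $a\cdot b=\sum a_jb_j$. We identify $T^{1,0}M$ with the real tangent bundle. We use the following elementary fact.

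**(E)** If $f$ is $C^{m+1}$ on a punctured ball and $|D^jf|\le C|z|^{m+1-j}$ for $0\le j\le m+1$, then its extension by $0$ is $C^{m,1}$.

## 2. The foliation of a C² solution

**Proposition 1.** *Let $u$ be a $C^2$ plurisubharmonic function on an open subset of $\mathbb C^n$ whose Levi form has rank $n-1$ everywhere. Then the kernel of the Levi form is a $C^1$ line field, tangent to a foliation by holomorphic curves. On each leaf, $u$ is harmonic and $u_1,\dots,u_n$ are holomorphic.*

*Proof.* The statement is local. It is unaffected by complex affine changes of variable, by multiplying $u$ by a positive constant, and by adding the real part of a holomorphic polynomial. So we may work near the origin of $\mathbb C_\zeta\times\mathbb C^{n-1}_w$ and assume that the second-order Taylor polynomial of $u$ is $|w|^2$. Replacing $u$ by $r^{-2}u(r\,\cdot)$ with $r$ small, we get
$$u=|w|^2+e,\qquad \|e\|_{C^2(\{|\zeta|\le2,\ |w|\le3\})}\le\varepsilon,$$
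with $\varepsilon$ as small as we like. Constants below depend only on $n$.

*Step 1: construction of discs.* Give the unit circle $\mathbb T=\{e^{i\theta}\}$ normalized measure. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb T,\mathbb C^{n-1})$ onto the strictly positive Fourier modes. For $|a|<1/2$ put
$$K_a=\{f\in a+\Pi L^2:\ \|\partial_\theta f\|_2\le1/4\}.$$
This set is closed in $L^2$. Its elements extend holomorphically to the unit disc $\Delta$ and continuously to $\bar\Delta$. They satisfy $f(0)=a$ and $\sup|f-a|\le2\|\partial_\theta f\|_2$.

The map $\mathcal T_af=a-\Pi[e_{\bar w}(\cdot,f)]$ satisfies
$$\|\partial_\theta\mathcal T_af\|_2\le C\varepsilon,\qquad \|\mathcal T_af-\mathcal T_a\tilde f\|_2\le C\varepsilon\|f-\tilde f\|_2$$
on $K_a$. Hence it has a unique fixed point $f_a\in K_a$, and $f_a=a+O(\varepsilon)$ uniformly.

The fixed point equation says that $u_{\bar w}(\zeta,f_a)=f_a+e_{\bar w}(\zeta,f_a)$ has no positive modes on $\mathbb T$. Its conjugate $u_w(\zeta,f_a)|_{\mathbb T}$ therefore extends to a holomorphic map $p$ on $\Delta$, continuous on $\bar\Delta$. By the maximum principle, $p=\bar a+O(\varepsilon)$.

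*Step 2: the discs are leaves.* Let $b$ be the harmonic extension of $u(\zeta,f_a(\zeta))|_{\mathbb T}$, so that $b=|a|^2+O(\varepsilon)$. The function
$$\ell(\zeta,w)=b(\zeta)+2\operatorname{Re}\,p(\zeta)\cdot(w-f_a(\zeta))$$
is pluriharmonic on $U=\Delta\times\{|w|<2\}$ and continuous on $\bar U$.

For $|\zeta|=1$, the function $u(\zeta,\cdot)$ is convex and $\ell(\zeta,\cdot)$ is its tangent plane at $f_a(\zeta)$. For $|w|=2$, we have $u-\ell=|w-a|^2+O(\varepsilon)>0$. Thus $u\ge\ell$ on $\partial U$.

For $\eta>0$, the Levi form of $u-\ell-\eta(|\zeta|^2+|w|^2)$ has a negative eigenvalue everywhere, so this function has no interior minimum. Letting $\eta\to0$ gives $u\ge\ell$ on $U$. On the other hand, subharmonicity gives
$$u(\zeta,f_a(\zeta))\le b(\zeta)=\ell(\zeta,f_a(\zeta)).$$
So $u-\ell$ attains its minimum $0$ along the graph of $f_a$. There $u=\ell$ and $\partial u=\partial\ell$. Hence $u$ is harmonic and the $u_j$ are holomorphic on the graph. Since the Levi form is semipositive, the graph is tangent to its kernel.

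*Step 3: dependence on $a$.* Subtracting the fixed point equations gives
$$f_{a'}-f_a=(\mathrm{Id}+\Pi E_{a,a'})^{-1}(a'-a).$$
Here $E_{a,a'}$ is multiplication by the real-linear-map-valued function
$$\int_0^1D_we_{\bar w}\big(\zeta,\ f_a+t(f_{a'}-f_a)\big)\,dt,$$
where $D_w$ is the real differential in $w$. Its norm is at most $C\varepsilon$.

So $a\mapsto f_a$ is Lipschitz into $L^2$. By the bound on $\|\partial_\theta f_a\|_2$, it is also continuous in the uniform norm. Since $D^2e$ is continuous, $E_{a,a'}$ is continuous in $(a,a')$ in operator norm. The displayed formula now shows that $a\mapsto f_a$ is $C^1$ into the Hardy space $H^2$.

By Cauchy's formula, both $f_a(\zeta)$ and $f_a'(\zeta)$ are $C^1$ in $(\zeta,a)$ for $|\zeta|<1$. As $f_a(0)=a$, the map $(\zeta,a)\mapsto(\zeta,f_a(\zeta))$ is a $C^1$ diffeomorphism near the origin. The kernel is spanned by $(1,f_a'(\zeta))$, so it is $C^1$. ∎

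## 3. The leaves close up

Let $\tau$ be a Monge–Ampère exhaustion and let $\mathcal L$ be the Levi form of $u$. We have
$$\tau^2u_{j\bar l}=\tau\tau_{j\bar l}-\tau_j\tau_{\bar l},\tag{2}$$
so $\mathcal L$ is positive definite on $\ker\partial u$. Since $\mathcal L$ is degenerate, it follows that $\partial u\ne0$ and that $\mathcal L$ is semipositive, with a one-dimensional kernel transversal to $\ker\partial u$.

Let $Z$ be the vector field in the kernel of $\mathcal L$ with $\partial u(Z)=1$. It is $C^1$ by Proposition 1. Define a continuous Hermitian metric on $M^*$ by
$$|\xi|_g^2=\mathcal L(\xi,\xi)+|\partial u(\xi)|^2 .$$

On a leaf we can write $u=2\operatorname{Re}s$ for a local holomorphic coordinate $s$, and then $Z=\partial/\partial s$. Hence the flows of $Z$ and $iZ$ commute, $du(Z)=2$ and $du(iZ)=0$. By properness, these flows combine to a complex flow $\Phi_s(x)$, defined whenever $e^{2\operatorname{Re}s}\tau(x)<R$. It is $C^1$ in $(s,x)$, holomorphic in $s$, and satisfies
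$$u\circ\Phi_s=u+2\operatorname{Re}s .$$
So far we have used only (H1) and properness.

**Lemma 2.** *$\Phi_s$ preserves $\partial u$ and $\partial\bar\partial u$. In particular it preserves $\operatorname{Im}g$.*

*Proof.* In local holomorphic coordinates on the target, put $a_j=z_j\circ\Phi_s$ and $b_j=u_j\circ\Phi_s$. These functions are $C^1$ in $(s,x)$ and, by Proposition 1, holomorphic in $s$. By Cauchy's formula, their first derivatives in $x$ are also holomorphic in $s$. So for real tangent vectors $\xi,\eta$ at $x$, the functions
$$(\Phi_s^*\partial u)(\xi)=\sum b_j\,\xi a_j,\qquad 
(\Phi_s^*\bar\partial\partial u)(\xi,\eta)=\sum(\xi b_j\,\eta a_j-\eta b_j\,\xi a_j)$$
are holomorphic in $s$. The first has constant real part $\frac12du(\xi)$, and the second is purely imaginary. Both are therefore constant. ∎

**Lemma 3.** *Let $T$ be a real-linear isomorphism of Hermitian spaces that preserves the imaginary parts of the inner products. Then $T'$ is invertible, $\|\phi[T]\|<1$, and*
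$$\|T^{-1}\|\le2\,(1-\|\phi[T]\|^2)^{-1/2}.$$

*Proof.* Write $A=T'$ and $B=T''$, and let $^t$ denote the real adjoint. The hypothesis reads $T^tiT=i$, so $T^{-1}=A^t-B^t$. The complex-linear part of $TT^{-1}=\mathrm{Id}$ is $AA^t-BB^t=\mathrm{Id}$. Hence $A$ is invertible, $\|B\|\le\|A\|$, and $\phi[T]\phi[T]^t=\mathrm{Id}-(A^tA)^{-1}$. Thus $\|\phi[T]\|^2=1-\|A\|^{-2}$ and $\|T^{-1}\|\le2\|A\|$. ∎

**Lemma 4.** *If $0<\tau(x)\le e^{-2}$ and $t\ge0$, then $\|(d_x\Phi_{-t})^{-1}\|_g\le2\sqrt{1+t}$.*

*Proof.* The matrices of the linear and antilinear parts of $d_x\Phi_s$ are holomorphic in $s$, as in the proof of Lemma 2. So $s\mapsto\phi[d_x\Phi_s]$ is a holomorphic map from $\{\operatorname{Re}s<1\}$ to the antilinear endomorphisms of $T_xM$. It vanishes at $0$, and it has norm less than $1$ by Lemmas 2 and 3.

The Schwarz lemma gives $\|\phi[d_x\Phi_{-t}]\|\le t/(t+2)$. Since $1-t^2/(t+2)^2\ge1/(1+t)$, Lemma 3 gives the claim. ∎

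**Lemma 5.** *Near $o$ we have $|Du|\le C/|z|$ and $|D^2u|\le C/|z|^2$. Consequently $|\xi|_g\le C|\xi|/|z|$, and $\tau$ is $C^{1,1}$ near $o$.*

*Proof.* Choose $c\in(0,1)$ so that $\{\tau\le c\}$ lies in the coordinate chart. For small complex matrices $A$, the function $u^A(z)=u(z+Az)$ is plurisubharmonic on a neighbourhood of $\{0<\tau\le c\}$. By (H2), $u^A-u$ is bounded on this set. Since $u$ is $C^2$ near the compact set $\{\tau=c\}$, on that set we have
$$u^A-u\le C\|A\|,\qquad u^A+u^{-A}-2u\le C\|A\|^2 .$$

Compose the left-hand sides with $s\mapsto\Phi_s(x)$, where $\tau(x)=c$. We obtain bounded subharmonic functions on $\{\operatorname{Re}s<0\}$, continuous up to the boundary line. By the Phragmén–Lindelöf principle, both inequalities hold on all of $\{0<\tau\le c\}$.

Given $z\neq0$ and $\xi$, choose $A$ with $Az=\xi$ and $\|A\|=|\xi|/|z|$. Apply the inequalities to $tA$ and let $t\to0$. This gives the gradient bound and $D^2u(\xi,\xi)\le C|\xi|^2/|z|^2$. The lower bound follows from $D^2u(\xi,\xi)+D^2u(i\xi,i\xi)\ge0$.

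Finally, $|D^j\tau|\le C|z|^{2-j}$ for $j\le2$, so (E) applies. ∎

**Proposition 6.** *$\Phi_{2\pi i}$ is the identity.*

*Proof.* Since $\Phi_{2\pi i}$ commutes with the injective maps $\Phi_{-t}$, it suffices to consider $x$ with $\tau(x)<\min(c,e^{-3})$. Put $q(s)=e^{-s}z(\Phi_sx)$ for $\operatorname{Re}s<0$. By (H2), $C^{-1}\le|q|\le C$. Cauchy's estimate gives $|q'(s)|\le C/|\operatorname{Re}s|$.

Let $\sigma_t$ be the straight segment joining
$$z(\Phi_{-t}x)=e^{-t}q(-t)\quad\text{to}\quad z(\Phi_{-t+2\pi i}x)=e^{-t}q(-t+2\pi i).$$
Its Euclidean length is $O(e^{-t}/t)$, and for large $t$ its distance from $0$ is comparable to $e^{-t}$. By Lemma 5, its $g$-length is $O(1/t)$, and $u=u(x)-2t+O(1/t)$ on it.

Hence, for large $t$, the curve $\Phi_t(\sigma_t)$ is defined and lies in $\{\tau\le e^{-2}\}$. It joins $x$ to $\Phi_{2\pi i}x$. By Lemma 4, its $g$-length is $O(t^{-1/2})$. Letting $t\to\infty$ gives $\Phi_{2\pi i}x=x$. ∎

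## 4. Proof of Theorem A

### Construction of Ψ

By Proposition 6 we may define $\zeta\star x=\Phi_{\log\zeta}(x)$ and $0\star x=o$. Then $\tau(\zeta\star x)=|\zeta|^2\tau(x)$. By Riemann's removable singularity theorem, $\zeta\mapsto\zeta\star x$ is holomorphic on the disc $|\zeta|^2\tau(x)<R$. Let $G(x)\in T_oM$ be its derivative at $0$.

Cauchy's formula shows that $G$ is $C^1$ on $M^*$ and that $z(\zeta\star x)=\zeta G(x)+O(|\zeta|^2)$, locally in the $C^1$ norm in $x$. The definition and (H2) give
$$G(\zeta\star x)=\zeta G(x),\qquad C^{-1}\tau\le|G|^2\le C\tau .$$

Suppose $\tau(x)\le e^{-2}$ and $d_xG(\xi)=0$. Then $d_x\Phi_{-t}(\xi)$ has Euclidean length $O(e^{-2t})$, hence $g$-length $O(e^{-t})$ by Lemma 5. Lemma 4 forces $\xi=0$. By equivariance, $G$ is a local diffeomorphism on all of $M^*$.

The real flow identifies $M^*$ with the product of $S=\{\tau=c\}$ and an interval. So the compact hypersurface $S$ is connected. Since $dG(Z)=G$ and $Z$ is transversal to $S$, the map $G/|G|:S\to S^{2n-1}$ is a local diffeomorphism. It is therefore a covering, and it is bijective because $S^{2n-1}$ is simply connected.

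Define $\rho(rG(x))=cr^2$ for $x\in S$ and $r\ge0$. Then $\rho\circ G=\tau$ and $\rho(\lambda v)=|\lambda|^2\rho(v)$, and $G$ is a $C^1$ diffeomorphism of $M^*$ onto $\{0<\rho<R\}$. Put $\Psi=G^{-1}$ and $\Psi(0)=o$. This is a homeomorphism with
$$\Psi(\zeta v)=\zeta\star\Psi(v),\qquad\tau\circ\Psi=\rho .$$
In particular, property 2 holds and $\rho$ is $C^1$ off $0$.

### Properties 1 and 3

For small $v\ne0$, put $F=z\circ\Psi$ and $P=(u_1,\dots,u_n)\circ F$. Both maps are $C^1$ and holomorphic along punctured complex lines through $0$. By Lemma 5, $|P|\le C/|v|$. Laurent expansion along these lines gives
$$F(v)=v+\sum_{j\ge2}F_j(v),\qquad P(v)=\sum_{j\ge-1}P_j(v),\tag{3}$$
where $F_j(\lambda v)=\lambda^jF_j(v)$ and $P_j(\lambda v)=\lambda^jP_j(v)$ for $\lambda\in\mathbb C^*$.

The coefficients are Cauchy integrals over a small circle $|\lambda|=r$. So they are $C^1$ on $\mathbb C^n\setminus\{0\}$, with $C^1$ norms $O(r^{-j})$ on the shell $\Sigma=\{1/4\le|v|\le4\}$. If $\tau\in C^\infty(M^*)$, then $Z$, $\Phi$, $G$ and $\Psi$ are smooth off the centre, and the same bound holds in every $C^m$ norm.

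Write $F^{[\lambda]}(v)=F(\lambda v)/\lambda$. As $\lambda\to0$, we have $F^{[\lambda]}\to\mathrm{id}$ and $\lambda P(\lambda\,\cdot)\to P_{-1}$ in $C^1_{\rm loc}(\mathbb C^n\setminus\{0\})$.

By Lemma 2, the forms $\Psi^*\partial u$ and $\Psi^*(d\partial u)$ are invariant under $v\mapsto\lambda v$. Near $0$ they equal $P\cdot dF$ and $\sum_l dP^l\wedge dF^l$, where superscripts denote components. Letting $\lambda\to0$ gives
$$\Psi^*\partial u=P_{-1}\cdot dv,\qquad \Psi^*(d\partial u)=d(P_{-1}\cdot dv).$$
The first form has type $(1,0)$, and twice its real part is $d\log\rho$. So it equals $\partial\log\rho$. Since $P_{-1}$ is $C^1$, the function $\rho$ is $C^2$ off $0$, and
$$\Psi^*\partial u=P_{-1}\cdot dv=\partial\log\rho,\qquad\Psi^*\partial\bar\partial u=\partial\bar\partial\log\rho .\tag{4}$$
This proves property 3.

From $F(v)=v+O(|v|^2)$ we get
$$\tau(z)=\rho(z)+O(|z|^3).\tag{5}$$
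Thus $\log\rho$ is the locally uniform limit, off $0$, of $u(\lambda z)-\log|\lambda|^2$. So it is plurisubharmonic. By (4), its Levi form has rank $n-1$. The kernel is the radial line, on which $\partial\log\rho\neq0$. Hence $\rho$ has positive definite Levi form, which proves property 1.

### Uniqueness

Let $f$ be a holomorphic disc with $\tau(f(\zeta))=c'|\zeta|^2$, $c'>0$. Off $0$, the function $u\circ f$ is harmonic and $\partial u(\zeta f'(\zeta))=1$. So $\zeta f'(\zeta)=Z(f(\zeta))$, and therefore $f(\lambda\zeta)=\lambda\star f(\zeta)$. Differentiating at $\lambda=0$ gives
$$G(f(\zeta))=\zeta f'(0).\tag{6}$$
Applied to the radial discs of any other pair $(\tilde\rho,\tilde\Psi)$, this gives $G\circ\tilde\Psi=\mathrm{id}$. Hence the two pairs coincide. In particular, on a manifold of circular type, $\Psi$ is the circular representation of [P].

### The blow-up

Let $\tau\in C^\infty(M^*)$ and use the blow-up chart $v=\zeta(w,1)$. Write $F^{[\zeta]}(w,1)=(a,b)\in\mathbb C^{n-1}\times\mathbb C$. By (3), this is smooth in $(\zeta,w)$ and equals $(w,1)$ at $\zeta=0$.

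The lift of $\Psi$ is $(\zeta,w)\mapsto(\zeta b,a/b)$. It is smooth, is the identity on $\{\zeta=0\}$, and has invertible differential there. The other charts are treated in the same way, so the lift is a diffeomorphism. Since $\rho=|\zeta|^2\rho(w,1)$ is smooth in these charts, $\tau$ is smooth on the blow-up. Together with Lemma 5, this proves Theorem A. ∎

### The deformation tensor

Define a metric $g_\rho$ from $\log\rho$ as $g$ was defined from $u$. It is invariant under $m_\zeta:v\mapsto\zeta v$. By (4), Lemma 3 applies to $d_v(\Psi\circ m_\zeta)$ with the metrics $g_\rho$ and $g$. Hence
$$\zeta\longmapsto\phi[d_v(\Psi\circ m_\zeta)]=(\bar\zeta/\zeta)\,\phi(\zeta v)\tag{7}$$
is defined and has norm less than $1$ on $0<|\zeta|^2<R/\rho(v)$. It is holomorphic, as in Lemma 4. For small $\zeta$ it equals
$$\phi[d_vF^{[\zeta]}]=-\Big(\mathrm{Id}+\sum_{j\ge1}\zeta^j\,\partial F_{j+1}\Big)^{-1}\sum_{j\ge1}\zeta^j\,\bar\partial F_{j+1}.$$
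This proves (1). It also shows that, in any coordinates,
$$\kappa=\inf\{k\ge1:\ \bar\partial F_{k+1}\not\equiv0\}.\tag{8}$$
If $\kappa=\infty$, then $\phi\equiv0$. In that case the homeomorphism $\Psi$ is holomorphic off $0$, and hence biholomorphic.

## 5. Proof of Theorem B

**Lemma 7.** *If $\kappa\ge k$, there are coordinates in which $F_j=0$ for $2\le j\le k$.*

*Proof.* By (8), the homogeneous maps $F_2,\dots,F_k$ are holomorphic, hence polynomial. Put $Q(v)=v+\sum_{j=2}^kF_j(v)$. Then $F=Q+O(|v|^{k+1})$, so the coordinates $Q^{-1}\circ z$ have the required property. ∎

The next lemma shows that the first correction to $\tau$ determines the first correction to $F$.

**Lemma 8.** *Let $k\ge1$, and suppose $F_j=0$ for $2\le j\le k$. Put $h=\sum_l\rho_lF^l_{k+1}$. Then*
$$\tau(z)=\rho(z)-2\operatorname{Re}h(z)+O(|z|^{k+3}),\tag{9}$$
$$h(\lambda z)=\lambda^{k+1}\bar\lambda\,h(z),\qquad \operatorname{Im}h(z)=-\operatorname{Re}h(e^{i\pi/(2k)}z),\tag{10}$$
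$$\frac{\partial h}{\partial\bar z_m}=\sum_l\rho_{l\bar m}F^l_{k+1}.\tag{11}$$

*Proof.* If $z=F(v)$, then $v=z-F_{k+1}(z)+O(|z|^{k+2})$. Since $\tau(z)=\rho(v)$ and $D^2\rho$ is bounded, (9) follows. The first identity in (10) follows from $\rho_l(\lambda z)=\bar\lambda\rho_l(z)$, and it implies the second.

By (4), the form $P\cdot dF$ has type $(1,0)$. So $P\cdot\bar\partial F=0$, and hence
$$\lambda P(\lambda v)\cdot\bar\partial F^{[\lambda]}(v)=0 .$$
The coefficient of $\lambda^k$ is $P_{-1}\cdot\bar\partial F_{k+1}=0$. By (4), this says $\sum_l\rho_l\,\bar\partial F^l_{k+1}=0$. Differentiating the definition of $h$ now gives (11). ∎

### Part (ii)

If $\kappa\ge k$, Lemmas 7 and 8 give coordinates with $\tau=\rho+O(|z|^{k+2})$.

Conversely, suppose $\tau=\rho+o(|z|^{k+1})$ in some coordinates. Let $1\le j\le k-1$, and suppose inductively that $F_2,\dots,F_j$ vanish. Apply Lemma 8 with $j$ in place of $k$. The function $\operatorname{Re}h$ is homogeneous of degree $j+2\le k+1$, so it vanishes by (9). Then $h=0$ by (10). Since $(\rho_{l\bar m})$ is invertible, (11) gives $F_{j+1}=0$. Thus $F_2,\dots,F_k$ vanish, and $\kappa\ge k$ by (8).

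### Part (i)

The implication (a)⇒(c) follows from (ii) and a linear change of coordinates. The implications (c)⇒(b) and (e)⇒(d)⇒(b) are immediate.

**(b)⇒(a).** By (5), $\rho$ is the quadratic part of the Taylor polynomial. It is circle-invariant, so it is Hermitian, and $\nu=\kappa$.

Suppose $\kappa\le k-1$. By Lemma 7, choose coordinates in which $\rho=|z|^2$ and $F_j=0$ for $2\le j\le\kappa$. Apply Lemma 8 with $\kappa$ in place of $k$. Since $\kappa+2\le k+1$, comparing (9) with the Taylor expansion along rays shows that $\operatorname{Re}h$ is a polynomial in $z,\bar z$. By (10), so is $h$. By (11), so is each $F^m_{\kappa+1}=\partial h/\partial\bar z_m$.

A polynomial satisfying $F_{\kappa+1}(\lambda z)=\lambda^{\kappa+1}F_{\kappa+1}(z)$ for all complex $\lambda$ does not involve $\bar z$. This contradicts (8).

**(a)⇒(e)** when $\tau\in C^\infty(M^*)$. Choose coordinates in which $\rho=|z|^2$ and $F_j=0$ for $2\le j\le k$. As $\lambda\downarrow0$, (3) gives $F^{[\lambda]}=\mathrm{id}+O(\lambda^k)$ in $C^m(\Sigma)$ for every $m$. The inverse map $z\mapsto G(\lambda z)/\lambda$ is therefore $\mathrm{id}+O(\lambda^k)$ in $C^m(\{1/2\le|z|\le2\})$. In the same norm,
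$$\lambda^{-2}\tau(\lambda z)=|G(\lambda z)/\lambda|^2=|z|^2+O(\lambda^k).$$
Scaling back, we obtain
$$|D^m(\tau-|z|^2)|\le C_m|z|^{k+2-m}\qquad(m\ge0).\tag{12}$$
By (E), $\tau$ is $C^{k+1,1}$.

**(a)⇔(f).** By Theorem A, $(M,\tau)$ is a manifold of circular type. A normal form is given by the inverse $N:\mathbb B^n\to M$ of a normalizing map [PS2, §§2.3–2.4]. The map $N$ is a diffeomorphism off $0$, is holomorphic on radial discs, and satisfies $\tau\circ N=|v|^2$. Its invariants are the coefficients in
$$\phi[d_v(N\circ m_\zeta)]=\sum_{j\ge0}\zeta^j\phi^{(j)}(v).$$

If $\rho$ is Hermitian, then $\Psi$, written in a $\rho$-orthonormal basis, is such an $N$ [PS2, proof of Lemma 2.7]. For it, $\phi^{(0)}=0$ and $\phi^{(j)}=\phi_j$ for $j\ge1$. So (a) implies (f).

Conversely, let $N$ satisfy (f), and put $\Lambda=G\circ N$. By (6), $\Lambda(\zeta v)=\zeta\Lambda(v)$. Hence $\zeta^{-1}z(N(\zeta v))=F^{[\zeta]}(\Lambda(v))$, and
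$$\bar\partial(F^{[\zeta]}\circ\Lambda)=-\partial(F^{[\zeta]}\circ\Lambda)\circ\sum_{j\ge0}\zeta^j\phi^{(j)} .$$
Letting $\zeta\to0$ gives $\bar\partial\Lambda=-\partial\Lambda\circ\phi^{(0)}=0$. So $\Lambda$ is a complex-linear isomorphism. Then $\rho=|\Lambda^{-1}\cdot|^2$ is Hermitian, and $\phi^{(j)}(v)=\Lambda^{-1}\phi_j(\Lambda v)\Lambda$ for $j\ge1$. This gives (a).

### Part (iii)

That $\tau\in C^{\nu+1,1}$ follows from (12) if $\nu\ge1$, and from Lemma 5 if $\nu=0$. If $\tau$ were $C^{\nu+2}$, then (b)⇒(a) with $k=\nu+1$ would give $\nu\ge\nu+1$.

Let $\nu\ge1$, and use the coordinates of (12) with $k=\nu$. We have $J=(dF)^{-1}\circ i\circ dF$. The same scaling argument gives $|D^m(J-i)|\le C_m|v|^{\nu-m}$, so $J\in C^{\nu-1,1}$ by (E).

Since $dF=\partial F\circ(\mathrm{Id}-\phi)$, we also have
$$J=i-2i\phi_\nu+O(|v|^{\nu+1}).$$
If $J$ were $C^\nu$, the matrix entries of $\phi_\nu$ would be polynomials of degree $\nu$ in $v,\bar v$. But (1) gives $\phi_\nu(e^{i\theta}v)=e^{i(\nu+2)\theta}\phi_\nu(v)$, which no non-zero polynomial of degree $\nu$ satisfies. ∎

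## 6. Proof of Theorem C

**1.** If $R=\infty$, the function (7) extends to a bounded entire function vanishing at $0$. By Liouville's theorem it is zero. Thus $\kappa=\infty$, and $\Psi$ is biholomorphic.

**2.** By Theorem B(i), $\nu=\infty$. So $\rho$ is Hermitian and $\Psi$ is biholomorphic.

**3.** As at the start of §3, $d\tau\ne0$ where $\tau>0$. Since $\tau$ attains its minimum, the compact set $K=\tau^{-1}(0)$ is non-empty.

Taking determinants in (2), the Monge–Ampère equation becomes $\tau=\|\partial\tau\|^2$, with the norm defined by the Levi form of $\tau$. This identity also holds on $K$, where both sides vanish.

At a point of $K$, choose coordinates in which $\tau=|z|^2+2\operatorname{Re}q+o(|z|^2)$, with $q$ a holomorphic quadratic form. The quadratic terms of the identity give
$$|z|^2+2\operatorname{Re}q=\sum_j|\bar z_j+\partial q/\partial z_j|^2 .$$
Averaging over $z\mapsto e^{i\theta}z$ yields $\sum_j|\partial q/\partial z_j|^2=0$. Hence $\tau=|z|^2+o(|z|^2)$. In particular $K$ is finite, and $M\setminus K$ is connected.

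The real flow of $Z$, whose construction did not use (H2), identifies $M\setminus K$ with $\{\tau=1\}\times\mathbb R$. So $\{0<\tau<c\}$ is connected for every $c>0$. For small $c$, this set lies in a union of disjoint neighbourhoods of the points of $K$ and meets each of them. Therefore $K$ is a single point.

Thus $\tau$ is a Monge–Ampère exhaustion, and $\rho=|z|^2$ by (5). Part 1 completes the proof. ∎

## 7. Proof of Theorem D

By Lempert's theory, $\tau=\tanh^2d(o,\cdot)$ is a Monge–Ampère exhaustion of $D$, smooth off $o$ ([L]; see [PS2, §2.2]). If $\nu=\infty$, then $D$ is biholomorphic to the ball, as in §6. So $\nu<\infty$.

We have $d(o,\cdot)^2=\chi(\tau)$, where $\chi(t)=(\operatorname{artanh}\sqrt t)^2$ is real-analytic at $0$ and $\chi'(0)=1$. The first assertion therefore follows from Theorem B(iii).

For the examples, note that any Monge–Ampère exhaustion $\tau:D\to[0,1)$ of a bounded convex domain equals $\tanh^2d(o,\cdot)$. Indeed, let $f:\Delta\to D$ be holomorphic with $f(0)=o$. The maximum principle for $u\circ f-\log|\zeta|^2$ gives $\tau(f(\zeta))\le|\zeta|^2$. Equality holds for the discs $\Psi(\zeta v)$ with $\rho(v)=1$, and these cover $D$. By Lempert's theorem [L], the Kobayashi distance of a convex domain is the infimum over single discs. This proves the claim.

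**The case $\nu=0$.** Take $\tau=|z|^2+\varepsilon|z_1|^4/|z|^2$ and $D=\{\tau<1\}$, with $\varepsilon>0$ small. This is a strongly convex circular domain, and $\rho=\tau$ is not Hermitian.

**The case $\nu=k\ge1$.** Let $p=\bar v/|v|^2$, so that $p(\lambda v)=p(v)/\lambda$. With $e_1,e_2$ the first two standard basis vectors, put
$$X=v+2\varepsilon v_1^{k+2}p_2\,e_2,\qquad Y=p-(k+2)\varepsilon v_1^{k+1}p_2^2\,e_1,\qquad W=v_1^{k+2}p_2^2 .$$
All three are holomorphic along punctured complex lines through $0$. Direct expansion gives
$$Y\cdot dX=\partial\log|v|^2+\varepsilon\,dW.\tag{13}$$

On $\{|v|<10\}$, the map $X-\mathrm{id}$ has Lipschitz constant $O(\varepsilon)$. So for small $\varepsilon>0$, $X$ is a homeomorphism onto an open set containing $\{|z|\le5\}$. It fixes $0$ and is a real-analytic diffeomorphism off $0$. Define $\tau$ and $D$ by
$$\tau(X(v))=|v|^2\exp\big(2\varepsilon\operatorname{Re}W(v)\big),\qquad D=\{|z|<2:\ \tau(z)<1\}.$$

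Let $u=\log\tau$. By (13), $d(u\circ X)=2\operatorname{Re}(Y\cdot dX)$, so $u_j\circ X=Y^j$. Differentiate the identity $u_j(X(\zeta v))=Y^j(\zeta v)$ with respect to $\bar\zeta$. This shows that the non-zero vector $\partial_\zeta X(\zeta v)$ lies in the kernel of the Levi form of $u$. Hence $(\partial\bar\partial u)^n=0$.

The scaling argument used for (12), now with error $O(\varepsilon\lambda^k)$ for $0<\lambda\le2$, gives
$$|D^m(\tau-|z|^2)|\le C_m\,\varepsilon\,|z|^{k+2-m}\qquad(0<|z|\le2).$$
So for small $\varepsilon$, the function $\tau$ is $C^1$ and has positive definite real Hessian off $0$. Thus $D$ is strongly convex with real-analytic boundary, and $\tau$ is a Monge–Ampère exhaustion of $D$. Also, $D$ tends to the ball in $C^\infty$ as $\varepsilon\to0$.

Finally, substituting $v=z-2\varepsilon z_1^{k+2}\bar z_2|z|^{-2}e_2+O(|z|^{k+2})$ into the definition of $\tau$ gives
$$\tau(z)=|z|^2-2\varepsilon\,\frac{\operatorname{Re}\big(z_1^{k+2}\bar z_2^{\,2}\big)}{|z|^2}+O(|z|^{k+3}).$$
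Since $n\ge2$, the polynomial $|z|^2$ does not divide a monomial. So $z_1^{k+2}\bar z_2^{\,2}/|z|^2$ is not a polynomial, and by the rotation used in (10), neither is its real part. In Theorem B(i), therefore, (c) holds for $k$ while (b) fails for $k+1$. Hence $\nu=k$. ∎
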